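# The Ichino–Prasanna period formula via Brandt matrices

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

**Previous work.** Ichino and Prasanna [IP] attach a Siegel modular form of degree two, and a $p$-depletion of it, to a Hecke character of an imaginary quadratic field. Their main theorem ([IP, Theorem 1.2], in exact form Theorems 11.1 and 11.2) expresses the squared $\mathrm{GU}(1,1)$-periods of the derivatives of these forms as products of two central Rankin–Selberg values.

Theirs is the only proof I know. One $L$-value comes from a seesaw identity and Waldspurger's formula. The other comes from the Siegel–Weil formula, the doubling method and the evaluation of all local zeta integrals [IP, §§16–17]. The Euler factor at $p$ comes from uniqueness of local functionals and a long double coset computation [IP, §13].

**What is new.** We give a short proof of the whole theorem, for all weights and with the exact constant. It has three steps.

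1. The holomorphic projection of the restricted Siegel form is a quaternary theta series. Its coefficient is a single spherical harmonic composed with the Hopf map (§4).
2. The Fourier coefficients of this series are entries of Brandt matrices. So the period itself, before squaring, is a product of two toric periods (§5).
3. The Euler factor at $p$ comes from inclusion–exclusion on $2\times2$ matrices modulo $p$ (§6).

We then apply Waldspurger's formula, which [IP] also uses, to each toric period. The other inputs are standard results on modular forms, stated where they are used. We need no Siegel–Weil formula, Rallis inner product formula, doubling integral, Howe duality or uniqueness of local toric functionals. From [IP] we take only definitions. We also reprove their theorem on Fourier coefficients, [IP, Theorem 1.1].

**A correction.** Our constant contains $2^{-2n-10}$ where [IP, Theorem 11.1] prints $2^{-2n-11}$. All other factors agree, and [IP, Theorem 1.2] is unaffected. Section 8 discusses the difference.

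## 2. Statements

### The data

The hypotheses are those of [IP, §§9.1, 11.1]. Let $p$ be an odd prime and $N=N^+N^-$ an odd squarefree integer prime to $p$. Let $B$ be a definite quaternion algebra over $\mathbb Q$ of discriminant $N^-$, with reduced norm $\nu$ and main involution $*$. It has generators $\mathbf i,\mathbf j$ with
$$\mathbf j^2=J,\qquad \mathbf i^2=u,\qquad \mathbf{ij}=-\mathbf{ji},$$
where $J,u$ are negative squarefree integers. Put $K=\mathbb Q(\mathbf j)$ and $E=\mathbb Q(\mathbf i)$, and fix $K_\infty=\mathbb C$. We assume:

- the primes dividing $2pN^+$ split in $K$, and those dividing $N^-$ are inert in $K$;
- the primes dividing $2JN^+$ split in $E$, and $p\nmid u$.

Then $J,u$ are the discriminants of $K,E$, and both unit groups are $\{\pm1\}$. Also $|u|=N^-u^+$, where the primes dividing $u^+$ split in $K$. At split primes we identify $K_q$ or $E_q$ with $\mathbb Q_q^2$ by $\mathbf j=(J',-J')$ or $\mathbf i=(u',-u')$. Hats denote finite adelizations, and $h_K,h_E$ are the class numbers.

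Let $n\ge0$, $m=n+1$ and $k=2m+2$. Let $f\in S_k(\Gamma_0(N))$ be a normalized newform with automorphic representation $\Pi$. For $q\mid N$ write $\Pi_q=\mathrm{St}\otimes\xi_q$. Let $\chi,\mu$ be Hecke characters of $K,E$, trivial on $\mathbb A^\times$ and unramified at all finite places, with
$$\chi_\infty(z)=\bar z/z,\qquad \mu_\infty=1,\qquad \mu_q=\xi_q\circ\nu\quad(q\mid N^-).$$

Define an Eichler order $R$ of level $N^+$ as follows.

- If $q$ splits in $K$, take $B_q=M_2(\mathbb Q_q)$ with $\mathbf j=\mathrm{diag}(J',-J')$ and $\mathbf i=\left(\begin{smallmatrix}0&1\\u&0\end{smallmatrix}\right)$. Let $R_q=M_2(\mathbb Z_q)$, except that for $q\mid N^+$ the lower left entry must lie in $q\mathbb Z_q$.
- If $q\mid J$, take $\mathbf i=\mathrm{diag}(u',-u')$, $\mathbf j=\left(\begin{smallmatrix}0&1\\J&0\end{smallmatrix}\right)$ and $R_q=M_2(\mathbb Z_q)$.
- If $q$ is inert in $K$, take $R_q=\mathbb Z_q[\mathbf i,\mathbf j]$.

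If $q$ splits in both fields, then $\sigma_q=\left(\begin{smallmatrix}1&1/u'\\1&-1/u'\end{smallmatrix}\right)$ satisfies
$$\sigma_q\mathbf i\sigma_q^{-1}=\mathrm{diag}(u',-u'),\qquad \sigma_q\mathbf j\sigma_q^{-1}=J'\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right).\tag{1}$$
Let $\kappa\in\hat B^\times$ have component $\sigma_q$ at $q\mid2N^+$ and $1$ elsewhere. Then $L=\hat R\kappa$ is the lattice of [IP, §8]. It is stable under $\hat{\mathcal O}_K$ on the left and $\hat{\mathcal O}_E$ on the right.

### The Siegel forms

For $x=x_1+x_2\mathbf i$ with $x_1,x_2\in K$, put
$$Q(x)=\big(\operatorname{Re}(\bar x_ix_j)\big)_{i,j},\qquad \Xi(x)=(\bar x_i\bar x_j)_{i,j},\qquad d(x)=(\bar x_1x_2-x_1\bar x_2)/\mathbf j\in\mathbb Q .$$
Direct multiplication gives
$$\det Q(x)=-\tfrac14J\,d(x)^2,\qquad x\mathbf ix^*=u\,d(x)\,\mathbf j+(x_1^2-ux_2^2)\,\mathbf i.\tag{2}$$
In particular $d(axb)=\nu(a)\nu(b)d(x)$ for $a\in K$, $b\in E$, and likewise adelically.

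For $a\in\hat K^\times$ and $b\in\hat E^\times$ put $L_{a,b}=B\cap aLb$. Let $t=t_{a,b}$ be the positive rational number with $t\,\nu(a\kappa b)\in\hat{\mathbb Z}^\times$. Sums over $a$ or $b$ always run over ideal class representatives. With $\mathbf e(z)=e^{2\pi\sqrt{-1}z}$, define
$$F_b(Z)=\frac12\sum_a\chi(a)\sum_{x\in L_{a,b}}t\,\Xi(x)\,\mathbf e\big(t\operatorname{tr}(Q(x)Z)\big).\tag{3}$$
Let $F_b^\flat$ be the subsum over those $x$ with $t\,d(x)\in\mathbb Z_p^\times$.

The polynomial $\Xi$ is pluriharmonic. By the transformation law of theta series [F], these are Siegel modular forms for some congruence subgroup. Their weight is $\rho_1$, where $\rho_l(g)A=\det(g)^l\,gA\,{}^tg$ on $\mathrm{Sym}_2(\mathbb C)$. In §3 we check that $F_1$ and $F_1^\flat$ are the theta lift of [IP] and its $p$-depletion.

### The periods

On symmetric matrices put $\{A,A'\}=A'\iota A-A\iota A'$, where $\iota=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. Explicitly,
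$$\left\{\begin{pmatrix}A_1&A_2/2\\A_2/2&A_3\end{pmatrix},\begin{pmatrix}c_0&c_1\\c_1&c_2\end{pmatrix}\right\}=\begin{pmatrix}A_2c_0-2A_1c_1&A_3c_0-A_1c_2\\A_3c_0-A_1c_2&2A_3c_1-A_2c_2\end{pmatrix}.$$
Let $Y=\operatorname{Im}Z$. Let $\partial$ be the symmetric matrix of holomorphic derivations with $\partial\,\mathbf e(\operatorname{tr}TZ)=T\,\mathbf e(\operatorname{tr}TZ)$. The operators of [IP, §2.2] are
$$\delta_lF=\Big\{\partial-\frac l{4\pi}Y^{-1},\,F\Big\},\qquad \delta^n=\delta_n\circ\dots\circ\delta_1 .$$
With $D=\mathrm{diag}(1,-u)$, put
$$G_b(z)=\operatorname{tr}\big(D\cdot(\delta^nF_b)(zD)\big),\qquad G=\frac1{h_E}\sum_b\mu(b)G_b .$$
Define $G_b^\flat$ and $G^\flat$ in the same way from $F_b^\flat$.

Let $U,V$ be the usual operators at $p$, so that $a_r(Ug)=a_{pr}(g)$ and $Vg(z)=g(pz)$. Let $\alpha,\beta$ be the roots of $X^2-a_p(f)X+p^{k-1}$. We normalize the slash operator so that scalars act trivially, and write $f|\left(\begin{smallmatrix}0&-1\\N&0\end{smallmatrix}\right)=\varepsilon f$ with $\varepsilon=\pm1$. Put
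$$\tilde f_\alpha=V\Big((f-\bar\beta Vf)\big|\left(\begin{smallmatrix}0&-1\\Np&0\end{smallmatrix}\right)\Big)=\varepsilon\big(p^{k/2}V^2f-\bar\beta p^{-k/2}Vf\big).\tag{4}$$
Let $\langle g,g'\rangle$ be the *average* of $g\,\overline{g'}\,y^k$ over a modular curve, for the hyperbolic measure. It does not depend on the level. The periods are
$$P=\langle G,f\rangle,\qquad P^\flat=\langle G^\flat,\tilde f_\alpha\rangle .$$

### The theorems

**Theorem A** ([IP, Theorem 1.1]). *The Fourier coefficients of $F_1$ lie in the number field $\mathbb Q(\chi)$ and are $p$-integral. The expansion of $F_1^\flat$ is obtained by keeping the terms whose index $T$ has $\det T\in\mathbb Z_p^\times$.*

Let $L_K$ and $L_E$ be the finite parts of $L(\frac12,\Pi_K\times\chi)$ and $L(\frac12,\Pi_E\times\mu)$. With $\Gamma_{\mathbb C}(s)=2(2\pi)^{-s}\Gamma(s)$, the completed values are
$$\Lambda_K=\Gamma_{\mathbb C}(n+1)\Gamma_{\mathbb C}(n+3)L_K,\qquad \Lambda_E=\Gamma_{\mathbb C}(n+2)^2L_E .$$
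Put $\lambda=\beta p^{-k/2}=p^m/\alpha$ and
$$A_K(X)=(1-\chi_p(p,1)X)(1-\chi_p(1,p)X).$$
If $p$ splits in $E$, define $A_E$ likewise from $\mu$. Otherwise put $A_E(X)=1-X^2$.

Let $r^-$ be the number of primes dividing $N^-$. Put $\psi_N=\prod_{q\mid N}(q+1)$ and $\rho_E=\operatorname{Res}_{s=1}\zeta_E(s)=\pi h_E|u|^{-1/2}$, and let
$$\omega=\prod_{q\mid u^+}\chi_q(1,q)\prod_{q\mid N^+}\chi_q(q,1)\mu_q(1,q)\prod_{q\mid N^-}\xi_q(q)\prod_{q\mid J}\mu_q(q,1).$$

**Theorem B** ([IP, Theorems 11.1 and 11.2], with the power of $2$ corrected). *We have*
$$P^2=C\,\Lambda_K\Lambda_E,\qquad (P^\flat)^2=C\,\frac{\alpha^4p^{-6n-12}}{(1+p^{-1})^2}\,A_K(\lambda)^2A_E(\lambda)^2\,\Lambda_K\Lambda_E,$$
*where*
$$C=(-1)^{n+1}\,2^{-2n-10}\,\pi^4\,|J|^{1/2}\,|u|^{-n-1/2}\,\rho_E^{-2}\,\zeta(2)^{-2}\;2^{r^-}\psi_N^{-2}\,\omega .$$

Here $A_K(\lambda)^2$ and $A_E(\lambda)^2$ are the modified Euler factors $\mathcal E_p$ of [IP]. Their two factors $\mathcal E_\infty$ have product $1$.

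## 3. The theta lift and its depletion

We first match the definitions. The lift of [IP] is
$$g\longmapsto\int_{K^\times\backslash\mathbb A_K^\times}\ \sum_{(x,t)\in B\times\mathbb Q^\times}(\Omega(g)\varphi)(h^{-1}x,\nu(h)t)\,\chi(h)\,dh .$$
The finite part of $\varphi$ is the indicator of $L\times\nu(\kappa)^{-1}\hat{\mathbb Z}^\times$. The infinite part is $t\phi_0(t)\,\Xi(x)e^{-2\pi t\operatorname{tr}Q(x)}$, with $\phi_0$ supported in $t>0$. The normalizations are $\operatorname{vol}(\hat{\mathcal O}_K^\times)=1$ and $\int_{\mathbb C^\times}\phi_0(\nu(h))\,dh=1$. By definition, the element $g=\left(\begin{smallmatrix}1&S\\0&1\end{smallmatrix}\right)\mathrm{diag}(A,c\,{}^tA^{-1})$ acts by
$$\Omega(g)\varphi(x,t)=\psi\big(t\operatorname{tr}(Q(x)S)\big)\,\eta_K(\det A)\,|c^{-1}\det A|\;\varphi\big((x_1,x_2)A,\,t/c\big).$$
Here $\psi$ is the standard additive character and $\eta_K$ is the quadratic character of $K$.

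Take $S,A$ real, $c=1$ and $Z=S+\sqrt{-1}A\,{}^tA$. For $t>0$, the integral of the infinite part over $\mathbb C^\times$ is $t\,\rho_1({}^tA)\Xi(x)\,\mathbf e(t\operatorname{tr}(Q(x)Z))$. For $t<0$ it is zero. The domain of integration is the disjoint union of the sets $\{\pm1\}\backslash(\mathbb C^\times\times a\hat{\mathcal O}_K^\times)$. So the classical form attached to the lift is $F_1$.

The depletion operator of [IP, §9.3] is
$$\tau_p=1-p^{-1}\sum_A\mathrm{diag}(A^{-1},{}^tA)+p^{-1}\mathrm{diag}(p^{-1},p^{-1},p,p),$$
where $\mathbb Z_p^2A$ runs over the $p+1$ sublattices $\Lambda\subset\mathbb Z_p^2$ of index $p$. Write $x_j=(x_j',x_j'')\in K_p$. Let $1_\Lambda$ be the indicator of the condition that $(x_1',x_2')$ and $(x_1'',x_2'')$ both lie in $\Lambda$. Then $\tau_p$ sends the indicator of $R_p$ to
$$\varphi^\flat=1_{\mathbb Z_p^2}-\sum_\Lambda1_\Lambda+p\,1_{p\mathbb Z_p^2}.\tag{5}$$
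If the two vectors are integral and span a space of dimension $2$, $1$ or $0$ modulo $p$, the value is $1$, $1-1$ or $1-(p+1)+p$ respectively. Their determinant is $-J'd(x)$. Hence **$\varphi^\flat$ is the indicator of $\{x\in R_p:d(x)\in\mathbb Z_p^\times\}$**, and the depleted form is $F_1^\flat$.

In [IP, §3.3], an element $b\in\hat E^\times$ is embedded with $S=0$, with $A$ the matrix of $x\mapsto xb^{-1}$, and with $c=\det A=\nu(b)^{-1}$. So translation by $b$ produces $\eta_K(\nu(b))F_b$ and $\eta_K(\nu(b))F_b^\flat$. It commutes with $\delta^n$ by Lemma 1 below. The periods of [IP, §11.2] average these translates against $\mu\cdot(\eta_K\circ\nu)$. They are therefore exactly $P$ and $P^\flat$.

**Proof of Theorem A.** Choose representatives with $a_p=1$. Then $t$ is a $p$-unit and $x_1,x_2$ are $p$-integral in (3). For $\gamma\in K^\times$, viewed as a finite idele, $\chi(\gamma)=\gamma/\bar\gamma$. Thus $K\subset\mathbb Q(\chi)$. Also $a^{h_K}\in\gamma\hat{\mathcal O}_K^\times$ for some $p$-unit $\gamma$, so $\chi(a)$ is an algebraic $p$-unit. This proves the first claim. The second follows from $\det(tQ(x))=-J(t\,d(x))^2/4$. ∎

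## 4. Reduction to a quaternary theta series

**Lemma 1.** *The operator $\delta_l$ intertwines the slash actions of $\mathrm{Sp}_4(\mathbb R)$ of weights $\rho_l$ and $\rho_{l+1}$.*

*Proof.* Shimura's operator $F\mapsto\rho(Y)^{-1}\partial(\rho(Y)F)$ intertwines the weights $\rho$ and $\rho_0\otimes\rho$ [S2, §12]. View $A\otimes A'$ as the bilinear form $\operatorname{tr}(AS)\operatorname{tr}(A'S')$ in symmetric matrices $S,S'$. For $\rho=\rho_l$, the Leibniz rule expresses Shimura's operator as
$$\Big(\partial-\frac l{4\pi}Y^{-1}\Big)\otimes F-\frac1{4\pi}\operatorname{tr}\big(Y^{-1}SFS'+Y^{-1}S'FS\big).$$
The last term is symmetric in $S,S'$, so the alternating map $\{\,,\}$ kills it. Since ${}^tg\iota g=\det(g)\iota$, that map intertwines $\rho_0\otimes\rho_l$ with $\rho_{l+1}$. ∎

The symplectic matrix $\left(\begin{smallmatrix}a&bD\\cD^{-1}&d\end{smallmatrix}\right)$ sends $zD$ to $\frac{az+b}{cz+d}D$, with scalar automorphy factor $cz+d$. So $G_b$ and $G_b^\flat$ transform with weight $k$ under a congruence subgroup. They are polynomials in $1/y$ with holomorphic coefficients. We call the coefficient of $y^0$ the *holomorphic part*. The next fact is familiar from the theory of quasimodular forms [KZ].

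**Lemma 2.** *Suppose $g=\sum_jg_j(z)y^{-j}$ is a finite sum with $g_j$ holomorphic, and transforms with weight $k$ under a congruence subgroup $\Gamma$. If $g_0=0$, then $g=0$.*

*Proof.* Let $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\Gamma$ with $c\ne0$, and put $z'=\gamma z$. Then
$$\frac1{\operatorname{Im}z'}=\frac{(cz+d)^2}y+\frac{2\sqrt{-1}}{z'-a/c}.$$
Compare holomorphic parts in $g(z')=(cz+d)^kg(z)$. This shows that $\sum_jg_j(z')X^j$ vanishes at $X=2\sqrt{-1}/(z'-a/c)$, for every $z'$. Since $a/c$ takes infinitely many values, all $g_j$ vanish. ∎

Put $\mathbf i_0=|u|^{-1/2}\mathbf i$. Write the trace-zero elements of $B_\infty=\mathbb C+\mathbb C\mathbf i_0$ as
$$s=s_1\sqrt{-1}+(s_2+s_3\sqrt{-1})\,\mathbf i_0,\qquad (s_1,s_2,s_3)\in\mathbb R^3 .$$
Let $\mathcal H_l$ be the space of real harmonic polynomials in $s$, homogeneous of degree $l$. The group $B_\infty^\times$ acts on it, absolutely irreducibly, by $(\gamma H)(s)=H(\gamma^{-1}s\gamma)$.

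The Hopf map $s(x)=x\mathbf i_0x^*$ satisfies $|s(x)|=\nu(x)$. By (2), its coordinates are given by
$$d(x)\mathbf j=-\sqrt{-1}\,|u|^{-1/2}s_1,\qquad x_1^2-ux_2^2=s_2+\sqrt{-1}s_3.\tag{6}$$
For every $H\in\mathcal H_l\otimes\mathbb C$, the polynomial $H(s(x))$ is harmonic on $B_\infty$. Indeed, the $H$ with this property form a subrepresentation. It contains $(s_2+\sqrt{-1}s_3)^l$, whose pullback is holomorphic in $x_1,x_2$.

Let $\mathcal P_l$ be the Legendre polynomial. On the unit sphere, $\mathcal P_l'(s_1)(s_2-\sqrt{-1}s_3)$ is a spherical harmonic of degree $l$. Expanding $s_1^n$ in $\mathcal P_m',\mathcal P_{m-2}',\dots$ gives
$$s_1^n(s_2-\sqrt{-1}s_3)=\sum_{0\le2j\le n}|s|^{2j}v_j(s),\qquad v_j\in\mathcal H_{m-2j}\otimes\mathbb C.\tag{7}$$
Put $v=v_0$ and
$$\Theta(z)=\frac12\sum_{a,b}\chi(a)\mu(b)\sum_{x\in L_{a,b}}t^m\,v(s(x))\,\mathbf e(t\nu(x)z).\tag{8}$$
Let $\Theta^\flat$ be the subsum with $t\,d(x)\in\mathbb Z_p^\times$.

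We use the theorem of Hecke and Schoeneberg [M, §4.9]. For a positive definite integral quaternary form of square discriminant and level dividing $N'$, the theta series with a harmonic coefficient of degree $2l>0$ lies in $S_{2l+2}(\Gamma_0(N'))$.

The lattice $(L_{a,b},t\nu)$ is locally a unit multiple of $(R,\nu)$, so it has level $N$ and discriminant $N^2$. Hence $\Theta\in S_k(\Gamma_0(N))$. By (5), $\Theta^\flat$ is a combination of theta series of lattices between $pL_{a,b}$ and $L_{a,b}$. Hence $\Theta^\flat\in S_k(\Gamma_0(Np^2))$.

**Proposition 3.** *With $c_n=(-\sqrt{-1})^n|u|^{-n/2}$, we have*
$$P=\frac{c_n}{h_E}\langle\Theta,f\rangle,\qquad P^\flat=\frac{c_n}{h_E}\langle\Theta^\flat,\tilde f_\alpha\rangle .$$

*Proof.* The derivatives of the entries of $Y^{-1}$ are homogeneous quadratic in those entries. So $\delta_l$ acts as $\{\partial,\cdot\}$ on the terms free of $Y^{-1}$. The explicit formula for the bracket gives
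$$\{Q(x),\Xi(x)\}=d(x)\mathbf j\cdot\Xi(x).$$
Also $\operatorname{tr}(Q(x)D)=\nu(x)$. Hence the holomorphic part of $G_b$ is
$$\frac12\sum_a\chi(a)\sum_{x\in L_{a,b}}t^m\,(d(x)\mathbf j)^n\,(\bar x_1^2-u\bar x_2^2)\,\mathbf e(t\nu(x)z).$$
By (6) and (7), this equals $c_n\sum_j\big(\frac1{2\pi\sqrt{-1}}\frac d{dz}\big)^{2j}\theta_{b,j}$, where
$$\theta_{b,j}=\frac12\sum_a\chi(a)\sum_{x\in L_{a,b}}v_j(t\,s(x))\,\mathbf e(t\nu(x)z)\ \in S_{k-4j}(\Gamma_0(N)).$$
Let $\mathfrak d$ be the Maass raising operator, equal to $\frac1{2\pi\sqrt{-1}}\frac\partial{\partial z}-\frac l{4\pi y}$ in weight $l$. Lemma 2 gives
$$G_b=c_n\sum_j\mathfrak d^{2j}\theta_{b,j}.$$
In particular $G_b$ has level $N$. It depends only on the class of $b$, because $t\,s(x)$ and $t\nu(x)$ are unchanged when $b$ and $x$ are multiplied on the right by an element of $E^\times$.

The terms with $j>0$ are orthogonal to holomorphic cusp forms [S1, Lemma 6]. This proves the first formula. The same argument, applied to the subsums in level $Np^2$, proves the second. ∎

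## 5. The period is a product of two toric periods

Let $(\,,)$ be the inner product on $\mathcal H=\mathcal H_m$ given by averaging over the unit sphere. Extend it complex bilinearly, and put $\|H\|^2=(H,\bar H)$. Let $w=(2m+1)\mathcal P_m(s_2)$ be the zonal harmonic, so that $(H,w)=H(\mathbf i_0)$ and $\|w\|^2=2m+1$. From the definitions, $E_\infty^\times$ fixes $w$, and
$$v(s(x))=\nu(x)^m(v,xw),\qquad zv=(z/\bar z)v\ \ (z\in K_\infty^\times),\qquad \mathbf iv=(-1)^n\bar v,\qquad \mathbf jw=(-1)^mw.\tag{9}$$

On the sphere, $v$ is $\mathcal P_m'(s_1)(s_2-\sqrt{-1}s_3)$ divided by the leading coefficient $m2^{-m}\binom{2m}m$ of $\mathcal P_m'$. Since $\frac12\int_{-1}^1(1-x^2)\mathcal P_m'(x)^2dx=\frac{m(m+1)}{2m+1}$, we get
$$(k-2)!^2\,\|v\|^2\|w\|^2=4^{n+1}\,n!\,(n+1)!^2\,(n+2)!.\tag{10}$$

Let $\mathcal A$ be the real vector space of functions $\Psi:\hat B^\times/\hat R^\times\to\mathcal H$ with $\Psi(\gamma g)=\gamma\Psi(g)$ for $\gamma\in B^\times$. Give it the inner product
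$$(\Psi,\Psi')=\sum_{g\in B^\times\backslash\hat B^\times/\hat R^\times}\frac2{|\Gamma_g|}\,(\Psi(g),\Psi'(g)),\qquad \Gamma_g=B^\times\cap g\hat R^\times g^{-1}.$$
For $r$ prime to $N$, let $\hat R(r)=\{y\in\hat R:\nu(y)\in r\hat{\mathbb Z}^\times\}$, and define the Brandt operator
$$T_r\Psi(g)=r^m\sum_{y\in\hat R(r)/\hat R^\times}\Psi(gy).$$

We use the Eichler–Jacquet–Langlands correspondence with multiplicity one [E, JL], in the following form. The $T_r$ are self-adjoint and satisfy the relations of the weight $k$ Hecke operators. The subspace of $\mathcal A$ on which every $T_r$ acts by $a_r(f)$ is a line. It belongs to the transfer $\Pi^B$ of $\Pi$, and $\Pi^B_q=\xi_q\circ\nu$ for $q\mid N^-$.

Let $\Phi$ be a unit vector on this line. Put
$$P_K(\Psi)=\sum_a\chi(a)\,(\Psi(a),v),\qquad P_E(\Psi)=\sum_b\mu(b)^{-1}(\Psi(b\kappa^{-1}),w),$$
and write $P_K=P_K(\Phi)$, $P_E=P_E(\Phi)$. By (9), the summands here and in (8) depend only on the ideal classes.

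**Proposition 4.** *We have $\langle\Theta,f\rangle=\langle f,f\rangle P_KP_E$. Hence*
$$P=\frac{c_n}{h_E}\,\langle f,f\rangle\,P_KP_E.\tag{11}$$

*Proof.* For $g'\in\hat B^\times$ define $\Delta\in\mathcal A$ by
$$\Delta(g)=\frac12\sum_{x\in B\cap g\hat R^\times g'^{-1}}xw .$$
It is supported on the double coset of $g'$, and $(\Psi,\Delta)=(\Psi(g'),w)$. Expand $\Delta$ in an orthonormal eigenbasis $\{\Psi\}$ containing $\Phi$, with $T_r\Psi=a_r(\Psi)\Psi$. Apply $T_r$, evaluate at $g$ and pair with $v$. This gives
$$\frac{r^m}2\sum_{x\in B\cap g\hat R(r)g'^{-1}}(v,xw)=\sum_\Psi a_r(\Psi)\,(\Psi(g),v)\,(\Psi(g'),w).$$
Take $g=a$ and $g'=b^{-1}\kappa^{-1}$. The left sum then runs over the $x\in L_{a,b}$ with $t\nu(x)=r$. By (8) and (9),
$$a_r(\Theta)=\sum_\Psi a_r(\Psi)\,P_K(\Psi)P_E(\Psi)\qquad\text{for }(r,N)=1 .$$
By newform theory, $\Theta$ is $cf$ plus a sum of eigenforms that are orthogonal to $f$ and have other systems of eigenvalues. Distinct characters of the Hecke algebra are linearly independent. Therefore $c=P_KP_E$. ∎

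The kernel identity in this proof is Eichler's [E]; see also [G]. A related product of two toric periods occurs for Yoshida lifts in [HN].

## 6. The Euler factor at $p$

**Lemma 5.** *As Fourier series,*
$$U^3(1-p^{2m}V^2)\,\Theta^\flat=U^3A_K(p^mV)\,A_E(p^mV)\,\Theta .$$

*Proof.* Consider functions $\varphi$ on $B_p$ that are supported in $R_p=M_2(\mathbb Z_p)$, left invariant under $\mathcal O_{K_p}^\times$ and right invariant under $\mathcal O_{E_p}^\times$. Let $\Theta[\varphi]$ be the series (8) with the factor $\varphi(a_p^{-1}xb_p^{-1})$ inserted. Thus $\Theta=\Theta[1_{R_p}]$ and $\Theta^\flat=\Theta[\varphi^\flat]$.

Let $\varpi_1=(p,1)$ and $\varpi_2=(1,p)$ in $K_p$, and put $\mathsf K_j\varphi(x)=\varphi(\varpi_j^{-1}x)$. Since $t_{a,b}=p\,t_{a\varpi_j,b}$, reindexing the sum over $a$ gives
$$\Theta[\mathsf K_j\varphi]=\chi_p(\varpi_j)^{-1}p^m\,V\Theta[\varphi].\tag{12}$$
The function $\varphi'=(1-\mathsf K_1)(1-\mathsf K_2)1_{R_p}$ is the indicator of the integral matrices with both rows nonzero modulo $p$. By (12),
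$$\Theta[\varphi']=A_K(p^mV)\Theta .$$

Write $\varphi_1\sim_e\varphi_2$ if the two functions agree wherever $p^e\mid\nu(x)$. This implies $U^e\Theta[\varphi_1]=U^e\Theta[\varphi_2]$.

Let $x=\left(\begin{smallmatrix}x_1'&x_2'\\ux_2''&x_1''\end{smallmatrix}\right)\in R_p$ with $p\mid\nu(x)$. Then $x\equiv\binom{c_1}{c_2}(r_1\ \ r_2)\pmod p$ for some $c_j,r_j$, and
$$uJ'd(x)=u(x_1''x_2'-x_1'x_2'')\equiv c_1c_2\,(ur_2^2-r_1^2)\pmod p.\tag{13}$$

*Suppose $p$ is inert in $E$.* Then $ur_2^2-r_1^2$ is anisotropic modulo $p$, so $\varphi^\flat\sim_1\varphi'$. Hence $U\Theta^\flat=UA_K(p^mV)\Theta$. Applying $U^2-p^{2m}$ and using $UV=1$ gives the lemma.

*Suppose $p$ splits in $E$.* Put $\mathsf E_j\varphi(x)=\varphi(x\varpi_j^{-1})$, now with $\varpi_j\in E_p$. Formula (12) holds for $\mathsf E_j$, with $\mu$ in place of $\chi$. Also $\mathsf E_j$ turns $\sim_e$ into $\sim_{e+1}$.

Use the entries of $x\sigma_p^{-1}$ as coordinates. By (1), $\mathsf E_j$ divides the $j$-th column of the argument by $p$. The row $(r_1,r_2)$ becomes $\frac12(r_1+u'r_2,\ r_1-u'r_2)$. So (13) says that, on matrices singular modulo $p$, the function $\varphi^\flat$ is the indicator that all four entries are units.

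Let $C_j$ be the indicator of the integral matrices whose $j$-th column consists of units. In a rank one matrix over $\mathbb F_p$ with both rows nonzero, each column is either zero or has no zero entry. Therefore
$$\varphi'\sim_1C_1+C_2-\varphi^\flat,\qquad (1-\mathsf E_2)C_1\sim_1\varphi^\flat\sim_1(1-\mathsf E_1)C_2 .$$
It follows that
$$(1-\mathsf E_1)(1-\mathsf E_2)\varphi'\ \sim_3\ \big[(1-\mathsf E_1)+(1-\mathsf E_2)-(1-\mathsf E_1)(1-\mathsf E_2)\big]\varphi^\flat=(1-\mathsf E_1\mathsf E_2)\varphi^\flat .$$
Now apply $U^3\Theta[\,\cdot\,]$. ∎

**Proposition 6.** *We have*
$$P^\flat=\frac{\varepsilon\,\alpha^2p^{-3k/2}}{1+p^{-1}}\,A_K(\lambda)A_E(\lambda)\,P.$$

*Proof.* The product $\langle\,,\rangle$ is invariant under $\mathrm{GL}_2(\mathbb Q)^+$. Averaging over the matrices $\left(\begin{smallmatrix}1&j\\0&p\end{smallmatrix}\right)$ gives $\langle g,Vg'\rangle=p^{-k}\langle Ug,g'\rangle$ for cusp forms of period $1$. So by (4),
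$$\langle g,\tilde f_\alpha\rangle=\varepsilon p^{-3k/2}\,\ell(g),\qquad\text{where }\ \ell(g)=\langle U(U-\beta)g,f\rangle .$$

The $f$-isotypic part of $S_k(\Gamma_0(Np^2))$ is spanned by $f,Vf,V^2f$ [M, §4.6]. It is killed by $U(U-\alpha)(U-\beta)$, because $UV=1$ and $Uf=(\alpha+\beta)f-\alpha\beta Vf$. The other isotypic parts are $U$-stable and orthogonal to $f$. Hence $\ell(Ug)=\alpha\ell(g)$ on $S_k(\Gamma_0(Np^2))$.

Apply $U$ once more to Lemma 5. Since $UV=1$, both sides become polynomials in $U$ applied to $\Theta^\flat$ and $\Theta$. Applying $\ell$ and dividing by $\alpha^4$ gives
$$(1-\lambda^2)\,\ell(\Theta^\flat)=A_K(\lambda)A_E(\lambda)\,\ell(\Theta).\tag{14}$$

Put $\varrho=\langle Vf,f\rangle/\langle f,f\rangle$. The adjunction formula gives $p^k\bar\varrho=a_p(f)-p^{k-1}\varrho$. As $a_p(f)$ is real, $\varrho=(\alpha+\beta)/(p^k+p^{k-1})$. The $f$-isotypic part of $\Theta$ is a multiple of $f$, and $U(U-\beta)f=\alpha^2(f-\beta Vf)$. Therefore
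$$\ell(\Theta)=\alpha^2(1-\beta\varrho)\langle\Theta,f\rangle=\alpha^2\,\frac{1-\lambda^2}{1+p^{-1}}\,\langle\Theta,f\rangle .$$

Finally, $\lambda^2\ne1$. Otherwise $\varrho^2=p^{-k}=\langle Vf,Vf\rangle/\langle f,f\rangle$, and equality in Cauchy–Schwarz would make $Vf$ proportional to $f$. Cancel $1-\lambda^2$ in (14) and use Proposition 3. ∎

## 7. Squaring the toric periods

It remains to compute the phase and the absolute value of $(P_KP_E)^2$. Both calculations are of a standard kind; compare [CH], [CST] and [IP, §§14–15].

**Lemma 7.** $(P_KP_E)^2=-\omega\,|P_KP_E|^2$.

*Proof.* The function $\Phi$ is real, and $\mathbf ia=\bar a\mathbf i$, $\mathbf jb=\bar b\mathbf j$. Also $\chi(\bar a)=\overline{\chi(a)}$ and $\mu(\bar b)=\overline{\mu(b)}$. So (9) gives
$$\overline{P_K}=(-1)^n\sum_a\chi(a)(\Phi(a\mathbf i),v),\qquad \overline{P_E}=(-1)^m\sum_b\mu(b)^{-1}(\Phi(b\mathbf j\kappa^{-1}),w).$$

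Let $W^+\in\hat B^\times$ have components $\left(\begin{smallmatrix}0&1\\q&0\end{smallmatrix}\right)$ at $q\mid N^+$, and let $W^-$ have components $\mathbf i$ at $q\mid N^-$. Unlisted components are $1$, here and below. Right translation by $W^\pm$ is an involution of $\mathcal A$ commuting with the $T_r$. So it multiplies $\Phi$ by a sign $\epsilon^\pm$, and $\epsilon^-=\prod_{q\mid N^-}\xi_q(q)$.

The local matrices of §2, with (1), give
$$\mathbf i\in a_0W^+W^-\hat R^\times,\qquad \mathbf j\kappa^{-1}\in b_0\kappa^{-1}W^+\hat R^\times .$$
Here $a_0\in\hat K^\times$ is $(1,q)$ at $q\mid u^+$, the idele $b_0\in\hat E^\times$ is $(1,q)$ at $q\mid J$, and both are $(1,q^{-1})$ at $q\mid N^+$. Hence
$$\overline{P_K}=(-1)^n\epsilon^+\epsilon^-\chi(a_0)^{-1}P_K,\qquad \overline{P_E}=(-1)^{n+1}\epsilon^+\mu(b_0)\,P_E .$$
Since $\epsilon^-\chi(a_0)\mu(b_0)^{-1}=\omega$, the lemma follows. ∎

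We recall **Waldspurger's formula** [W, Proposition 7]. Let $M\subset B$ be a quadratic field with quadratic character $\eta_M$. Let $\chi_M$ be a character of $\mathbb A^\times M^\times\backslash\mathbb A_M^\times$, and let $0\ne\phi=\otimes\phi_q\in\Pi^B$. Give this quotient and $\mathbb A^\times B^\times\backslash B_{\mathbb A}^\times$ total volume $2$, and factor the first measure as $\prod_{q\le\infty}dh_q$. Then
$$\frac{\big|\int\phi\,\chi_M\,dh\big|^2}{\int|\phi|^2}=\frac12\,\mathcal L\,I_\infty\prod_{q<\infty}\frac{I_q}{\mathcal L_q},$$
where
$$\mathcal L=\frac{\zeta(2)\,L_{\rm fin}(\frac12,\Pi_M\times\chi_M)}{L_{\rm fin}(1,\Pi,\mathrm{Ad})\,L_{\rm fin}(1,\eta_M)},\qquad I_q=\int_{M_q^\times/\mathbb Q_q^\times}\frac{\langle h\phi_q,\phi_q\rangle}{\langle\phi_q,\phi_q\rangle}\,\chi_{M,q}(h)\,dh_q,$$
and $\mathcal L_q$ is the Euler factor of $\mathcal L$. We give $\mathcal O_{M_q}^\times/\mathbb Z_q^\times$ volume $1$ for each finite $q$. Then $I_q=\mathcal L_q$ whenever all the data at $q$ are unramified.

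**Lemma 8.** *Put $c_0=\dfrac{\pi\,(k-2)!}{(4\pi)^k\zeta(2)\psi_N}$. Then*
$$\langle f,f\rangle|P_K|^2=c_0\,|J|^{1/2}\|v\|^2L_K,\qquad \langle f,f\rangle|P_E|^2=2^{r^-}c_0\,|u|^{1/2}\|w\|^2L_E .$$

*Proof.* For $M=K$ take $\chi_M=\chi$, $v_M=v$ and $\phi(g)=(\Phi(g_{\rm fin}),g_\infty v)$. For $M=E$ take $\chi_M=\mu^{-1}$, $v_M=w$ and $\phi(g)=(\Phi(g_{\rm fin}\kappa^{-1}),g_\infty w)$. The character $\mu^{-1}$ is the Galois conjugate of $\mu$, so it gives the same $L$-function.

In both cases $\phi$ is a pure tensor, and $\phi\chi_M$ is invariant under $M_\infty^\times\hat{\mathcal O}_M^\times$. Using Schur orthogonality for the third formula, we find
$$\int\phi\,\chi_M\,dh=\frac2{h_M}P_M,\qquad I_\infty=\frac2{h_M},\qquad \int|\phi|^2=\frac{2\|v_M\|^2}{(k-1)\,\mathfrak m}.$$
Here $\mathfrak m=\sum_g2/|\Gamma_g|=\frac1{12}\prod_{q\mid N^+}(q+1)\prod_{q\mid N^-}(q-1)$, by Eichler's mass formula [E].

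There are three kinds of ramified finite places.

- **$q\nmid N$, ramified in $M$.** The integral has two terms, from $1$ and from a uniformizer $\varpi$. Let $z^{\pm1}$ be the Satake parameters of $\Pi_q$ multiplied by the sign $\chi_{M,q}(\varpi)$. Then
$$I_q=1+\frac{q^{1/2}(z+z^{-1})}{q+1}=\frac{(1+zq^{-1/2})(1+z^{-1}q^{-1/2})}{1+q^{-1}}=\mathcal L_q .$$
- **$q\mid N^+$.** After conjugating by $\kappa_q$ when $M=E$, the torus is diagonal and $\phi_q$ is the new vector. In the Kirillov model this vector is $\xi_q(y)|y|1_{\mathbb Z_q}(y)$. With $z=\xi_q(q)\chi_{M,q}(q,1)$, we get
$$I_q=\sum_{j\in\mathbb Z}z^jq^{-|j|}=\frac{1-q^{-2}}{(1-z/q)(1-z^{-1}/q)}=(1+q^{-1})\mathcal L_q .$$
- **$q\mid N^-$.** The integrand is $1$, so $I_q=1$ for $K$ and $I_q=2$ for $E$. In both cases $\mathcal L_q=(1-q^{-1})^{-1}$.

Thus $\prod_qI_q/\mathcal L_q=12\,\mathfrak m\,e_M/N$, with $e_K=1$ and $e_E=2^{r^-}$. If $D_M$ is the discriminant of $M$, then $L_{\rm fin}(1,\eta_M)=\pi h_M|D_M|^{-1/2}$. Waldspurger's formula becomes
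$$|P_M|^2=\frac{e_M\,\pi\,|D_M|^{1/2}\,\|v_M\|^2\,L_M}{N(k-1)\,L_{\rm fin}(1,\Pi,\mathrm{Ad})}.$$
Now multiply by Rankin's formula (see [S1]), which for squarefree $N$ reads
$$\langle f,f\rangle=\frac{(k-1)!}{(4\pi)^k}\operatorname*{Res}_{s=k}\sum_r\frac{a_r(f)^2}{r^s}=\frac{(k-1)!}{(4\pi)^k}\cdot\frac{N\,L_{\rm fin}(1,\Pi,\mathrm{Ad})}{\psi_N\,\zeta(2)}.\qquad∎$$

**Proof of Theorem B.** Square (11), and use $c_n^2=(-1)^n|u|^{-n}$ with Lemmas 7 and 8. This gives
$$P^2=(-1)^{n+1}\,\omega\,\frac{2^{r^-}\pi^2\,|J|^{1/2}|u|^{-n+1/2}}{h_E^2\,\zeta(2)^2\,\psi_N^2}\cdot\frac{(k-2)!^2\|v\|^2\|w\|^2}{(4\pi)^{2k}}\cdot L_KL_E .$$
By (10), the second fraction equals
$$2^{-6n-14}\pi^{-4n-8}\,n!\,(n+1)!^2(n+2)!=2^{-2n-10}\,\Gamma_{\mathbb C}(n+1)\,\Gamma_{\mathbb C}(n+2)^2\,\Gamma_{\mathbb C}(n+3).$$
Since $h_E^{-2}=\pi^2|u|^{-1}\rho_E^{-2}$, we obtain $P^2=C\Lambda_K\Lambda_E$. Squaring Proposition 6 gives the formula for $(P^\flat)^2$. ∎

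## 8. Remark on the power of 2

This section is not used in the proofs.

The discrepancy appears to originate in the proof of [IP, Proposition 16.1]. There the theta integral over the unitary group is equated with one half of an Eisenstein series, and the integral is taken for the Tamagawa measure, of total volume $2$. The factor $\frac12$ belongs with the measure of total volume $1$. Removing it turns their constant into ours for every $n$.

As a low-precision check, take $N=5$, $k=4$, $f=\eta(z)^4\eta(5z)^4$, $J=-7$ and $u=-55$, with $\mu$ of order $4$. Here $h_E=4$.

- Counting lattice vectors gives $\Theta=cf$ with $|c|^2=800/77$. Numerical integration gives $\langle f,f\rangle\approx1.39\times10^{-4}$. So Proposition 3 gives $|P|^2\approx1.25\times10^{-8}$.
- The approximate functional equation gives $L_K\approx2.93$ and $L_E\approx1.33$. So $|C|\Lambda_K\Lambda_E\approx1.25\times10^{-8}$ with our constant, and half of that with the printed one.
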